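\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Pt}[1]{\mathsf{Pt}_{#1}(\C)}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\comp}{\circ}
\newcommand{\To}{\ensuremath{\Rightarrow}}

\begin{document}

\title{Cores in algebraic logoi, without monadicity}
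\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourn, Cigoli, Gray and Van~der Linden which characterises \emph{algebraic logoi}, amongst well-powered semi-abelian categories with sums, in terms of \emph{split extension cores}, of \emph{action cores}, and of the functors $B\flat(-)$. The proof is a cycle of four elementary implications and does not use the equivalence between actions and split extensions. It is therefore valid in every well-powered homological category with binary sums and joins.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of the main result of~\cite{logoi}, its Theorem~7.1. (Numbers refer to the arXiv version.) For a well-powered semi-abelian category~\cite{JMT} with sums, that result asserts the equivalence of four conditions: (i)~the category is an \emph{algebraic logos}; (ii)~it has \emph{split extension cores}; (iii)~it has \emph{action cores}; (iv)~the functors $B\flat(-)$ preserve jointly extremally epimorphic families. We prove this from the definitions, without assuming Barr exactness or infinite sums (Theorem~\ref{Main}).

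\subsection{The original proof.}
In~\cite{logoi} the theorem is assembled from three separate equivalences. That of (i) and~(ii) goes through a reduction to kernel functors and a proof that cores are monic. That of (ii) and~(iii) rests on the theorem of Bourn and Janelidze~\cite{BJ} that the kernel functors of a semi-abelian category are monadic; this is where exactness enters. For (i) and~(iv), the reader is asked to adapt the proof of~\cite[Theorem~3.18]{acc}, in which a family of points is covered by free points and these are combined into a sum.

\subsection{A single cycle.}
We arrange the conditions in the order
\[
	\text{(i)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)}\Rightarrow\text{(ii)}\Rightarrow\text{(i)}.
\]
In this order, no split extension has to be built from an abstract action. The only passage from actions to split extensions occurs in (iii)~\To~(ii), \emph{inside a split extension which is already given}, and there it suffices to take an image (Lemma~\ref{Invariant}). The monadicity theorem thus drops out, and so does the argument for (iv)~\To~(i). The reduction to kernel functors and the lemma that cores are monic are not needed either.

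Our contribution is this arrangement and the generality it brings; the individual steps have precedents. For pairs of arrows, (i)~\To~(iv) occurs in~\cite[Section~3]{acc}, as does the binary case of the argument on joins which gives (iv)~\To~(iii). Lemma~\ref{Invariant} is closely related to a result of Hartl and Loiseau on stable subobjects~\cite[Proposition~13]{HL1}. Our step (ii)~\To~(i) adapts~\cite[Theorem~4.3(1)]{logoi}, and the use of images to check the universal property of a core comes from~\cite[Proposition~4.5]{logoi}.

\subsection{The wording of the fourth condition.}\label{Wording}
As printed, \cite[Theorem~7.1]{logoi} calls $B\flat(-)$ \emph{geometric}. Taken literally, this would include preservation of finite limits, and the theorem would then be false for groups (Example~\ref{Groups}). The intended condition is the one given above: it is the condition in~\cite[Theorem~5.3]{logoi}, from which that part of the theorem is taken.

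\subsection{Structure of the text.}
Sections~\ref{Section Logoi} and~\ref{Section Cores} contain the definitions and the three lemmas we need. The theorem is proved in Section~\ref{Section Equivalent}. Section~\ref{Section Examples} gives two examples which clarify its scope.

\section{Covers, points and algebraic logoi}\label{Section Logoi}
For brevity, we call a small family $(f_i\colon X_i\to X)_{i\in I}$ a \defn{cover} when it is jointly extremally epimorphic: the only subobject of $X$ through which all $f_i$ factor is $X$ itself. A category \defn{has joins} when every small family of subobjects $U_i\leq X$ has a least upper bound $U$. The inclusions $U_i\to U$ then form a cover.

\begin{lemma}\label{Cover}
In a finitely complete category, consider a cover $(f_i\colon X_i\to X)_{i\in I}$, a morphism $g\colon X\to Z$ and a subobject $S\leq Z$. If each $g\comp f_i$ factors through $S$, then so does $g$.
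\end{lemma}
\begin{proof}
Each $f_i$ factors through $g^{-1}(S)$, so $g^{-1}(S)=X$.
\end{proof}

Let $\C$ be finitely complete. A \defn{point} over $B$ is an object $A$ with morphisms $\alpha\colon A\to B$ and $\beta\colon B\to A$ such that $\alpha\comp\beta=1_B$. With the morphisms which commute with these data, points over $B$ form a category $\Pt{B}$. Its pullbacks, hence its monomorphisms, are those of $\C$. So the subobjects of a point $A$, which we call \defn{subpoints}, are the subobjects of $A$ in $\C$ through which $\beta$ factors. Pulling back along $p\colon E\to B$ gives a functor $p^*\colon\Pt{B}\to\Pt{E}$.

\begin{definition}[\cite{logoi}]
The category $\C$ is an \defn{algebraic logos} when every $p^*$ is \defn{geometric}, that is, preserves finite limits and covers.
\end{definition}

Since $p^*$ always preserves finite limits, only covers are at issue.

From now on $\C$ is \defn{homological}~\cite{BB}: pointed, regular and protomodular. Change of base along $0\to B$ is the kernel functor $K\colon\Pt{B}\to\C$, which sends $A$ to the kernel of $\alpha$. Protomodularity means that these functors reflect isomorphisms. We write $K$ for all of them; as pullbacks compose, $K\comp p^*\cong K$.

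\begin{lemma}\label{Kernel}
Let $A$ be a point over $B$.
\begin{enumerate}
	\item For a morphism of points $f\colon A'\to A$, the image $\Im(f)$ taken in $\C$ is a subpoint of $A$, and $K(\Im(f))=\Im(Kf)$.
	\item If subpoints $M$ and $N$ of $A$ satisfy $KM\leq KN$, then $M\leq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The section of $A$ factors through $f$, hence through $\Im(f)$. The morphism $Kf$ and the subobject $K(\Im(f))$ are the pullbacks of $f$ and of $\Im(f)$ along $KA\to A$, and images in a regular category are stable under pullback.

(2) We have $K(M\wedge N)=KM\wedge KN=KM$. So $K$ inverts the inclusion $M\wedge N\to M$, which is therefore an isomorphism.
\end{proof}

\section{Split extension cores and action cores}\label{Section Cores}
A split extension is a point with a chosen kernel, so the first kind of core may be described as follows.

\begin{definition}[\cite{logoi}]
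Let $A$ be a point over $B$ and $S\leq KA$. A \defn{lifting} of $S$ is a morphism $f\colon A'\to A$ in $\Pt{B}$ such that $Kf$ factors through $S$. A \defn{split extension core} of $S$ is a lifting through which every lifting of $S$ factors uniquely. If one exists for all $B$, $A$ and $S$, then $\C$ \defn{has split extension cores}.
\end{definition}

For the rest of this section, $\C$ has binary sums. Then $K$ has a left adjoint $L$, where $LX$ is $B+X$ with the projection $(1_B\;0)$ and the section $\iota_1$. The induced monad $KL$ is written $B\flat(-)$, and its algebras $(X,\xi\colon B\flat X\to X)$ are the \defn{$B$-actions}~\cite{BJ,BJK}.

A subobject $y\colon Y\to X$ is \defn{invariant} under $\xi$ when $\xi\comp(B\flat y)=y\comp\varphi$ for some $\varphi\colon B\flat Y\to Y$. As $y$ is monic, $\varphi$ is unique and inherits the algebra axioms from~$\xi$. Invariant subobjects are thus the same as sub-$B$-actions. Note that $\varphi$ is a split epimorphism, by the unit axiom.

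\begin{definition}[\cite{logoi}]
Let $(X,\xi)$ be a $B$-action and $S\leq X$. An \defn{action core} of~$S$ is a largest invariant subobject of $X$ contained in $S$. If one exists for all $B$, $(X,\xi)$ and $S$, then $\C$ \defn{has action cores}.
\end{definition}

Write $\epsilon$ for the counit of $L\dashv K$. As in any adjunction, each point $A$ gives an algebra $(KA,K\epsilon_A)$.

\begin{lemma}\label{Invariant}
A subobject $Y\leq KA$ is invariant under $K\epsilon_A$ if and only if $Y=KM$ for some subpoint $M$ of $A$.
\end{lemma}
\begin{proof}
For a subpoint $m\colon M\to A$, naturality gives $K\epsilon_A\comp(B\flat Km)=Km\comp K\epsilon_M$, so $KM$ is invariant. Conversely, let $y\colon Y\to KA$ be invariant, say $K\epsilon_A\comp(B\flat y)=y\comp\varphi$, and let $M$ be the image of $\epsilon_A\comp Ly\colon B+Y\to A$. By Lemma~\ref{Kernel}(1), and because $\varphi$ is a split epimorphism,
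\[
	KM=\Im\bigl(K\epsilon_A\comp(B\flat y)\bigr)=\Im(y\comp\varphi)=Y.\qedhere
\]
\end{proof}

\section{Equivalent conditions; consequences}\label{Section Equivalent}

\begin{theorem}\label{Main}
Let $\C$ be a well-powered homological category with binary sums and joins. The following are equivalent:
\begin{tfae}
	\item $\C$ is an algebraic logos;
	\item $\C$ has split extension cores;
	\item $\C$ has action cores;
	\item each functor $B\flat(-)\colon\C\to\C$ preserves covers.
\end{tfae}
\end{theorem}
\begin{proof}
(i)~\To~(iv). By (i), $K$ preserves covers, so it suffices to show that $L$ does. Let $(f_i)_i$ be a cover of $X$, and suppose that all $Lf_i$ factor through a subpoint $M\leq B+X$. Then so do all $\iota_2\comp f_i$, hence so does $\iota_2$ by Lemma~\ref{Cover}. The section $\iota_1$ factors through $M$ as well, so $M=B+X$.

(iv)~\To~(iii). Given a $B$-action $(X,\xi)$ and $S\leq X$, let $y\colon Y\to X$ be the join of the set of all invariant subobjects $Y_i$ contained in $S$. Then $Y\leq S$. By (iv), the morphisms $B\flat Y_i\to B\flat Y$ form a cover. Their composites with $\xi\comp(B\flat y)$ factor through the respective $Y_i$, hence through $Y$. By Lemma~\ref{Cover}, $Y$ is invariant, so it is the action core of $S$.

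(iii)~\To~(ii). Let $A$ be a point and $S\leq KA$. By Lemma~\ref{Invariant}, the action core of $S$ in $(KA,K\epsilon_A)$ is $KM$ for some subpoint $M$. The inclusion $M\to A$ is then a lifting of $S$. For any lifting $f$ of $S$, the subobject $K(\Im(f))=\Im(Kf)$ is contained in $S$ and, by Lemma~\ref{Invariant}, invariant. Hence it is contained in $KM$, and $\Im(f)\leq M$ by Lemma~\ref{Kernel}(2). So $f$ factors through $M\to A$, uniquely since this is a monomorphism.

(ii)~\To~(i). Let $p\colon E\to B$ be a morphism and $(f_i\colon A_i\to A)_i$ a cover in $\Pt{B}$. Suppose that all $p^*f_i$ factor through a subpoint $N\leq p^*A$. Identifying $K\comp p^*$ with~$K$, we see that each $f_i$ is a lifting of $KN\leq KA$. So each $f_i$ factors through the split extension core $v$ of $KN$, which forces $\Im(v)=A$. By Lemma~\ref{Kernel}(1),
\[
	K(p^*A)=KA=\Im(Kv)\leq KN,
\]
and $N=p^*A$ by Lemma~\ref{Kernel}(2).
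\end{proof}

\begin{corollary}[{\cite[Theorem~7.1]{logoi}}]
Conditions \textup{(i)--(iv)} are equivalent in every well-powered semi-abelian category with sums.
\end{corollary}
\begin{proof}
Such a category is homological, and the join of a small family $(U_i\leq X)_i$ is the image of $\coprod_iU_i\to X$.
\end{proof}

Two of these equivalences are stated in~\cite{logoi} under other hypotheses. The same lemmas give them for homological categories.

\begin{remark}
The equivalence of (i) and (ii) needs no sums; this is the statement in the abstract of~\cite{logoi}. None were used in (ii)~\To~(i). For the converse we argue as in~\cite[Theorem~4.3(2)]{logoi}. Given $S\leq KA$, let $M$ be the join in $\C$ of all subpoints $M_i\leq A$ with $KM_i\leq S$. The section $B\to A$ is one of them, so $M$ is a subpoint, covered by the $M_i$. Condition (i) and Lemma~\ref{Cover} give $KM\leq S$. The image of any lifting of $S$ is one of the $M_i$ by Lemma~\ref{Kernel}(1), so $M\to A$ is a split extension core.
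\end{remark}

\begin{remark}
The equivalence of (i) and (iv) does not need $\C$ to be well-powered; this includes~\cite[Theorem~5.3]{logoi}. Indeed, the assumption was not used in (i)~\To~(iv). Without it, the proof of (iv)~\To~(iii) still shows that (iv) makes small joins of invariant subobjects invariant. So, with $f_i$ and $N$ as in the proof of (ii)~\To~(i), Lemma~\ref{Invariant} gives a subpoint $M\leq A$ with $KM=\bigvee_iK(\Im(f_i))\leq KN$. By Lemma~\ref{Kernel}(2), all $f_i$ factor through $M$. Hence $M=A$, so that $KA\leq KN$ and $N=p^*A$.
\end{remark}

\section{Examples}\label{Section Examples}
We first justify the claim made in~\ref{Wording}.

\begin{example}\label{Groups}
The category $\Gp$ of groups satisfies (ii), hence all four conditions. Indeed, for a point $X\rtimes B$ and a subgroup $S\leq X$, put $Y=\bigcap_{b\in B}bSb^{-1}$. This is the largest subgroup of $S$ normalised by $B$, so $Y\rtimes B\to X\rtimes B$ is a lifting of $S$ which contains the image of every other one.

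Yet $B\flat(-)$ does not preserve binary products when $B$ is non-trivial. Choose $b\neq1$ in $B$ and $x\neq 1$ in a group $X$, and put $x_1=(x,1)$ and $x_2=(1,x)$. The word
\[
	x_1\,b\,x_2\,b^{-1}\,x_1^{-1}\,b\,x_2^{-1}\,b^{-1}
\]
is reduced in the free product $B+(X\times X)$ and has trivial image in $B$. It is thus a non-trivial element of $B\flat(X\times X)$. It becomes trivial when either $x_1$ or $x_2$ is sent to~$1$, so the comparison $B\flat(X\times X)\to(B\flat X)\times(B\flat X)$ is not injective.
\end{example}

It is known that in a homological category an action need not come from a split extension~\cite{MFS,HL2}. Theorem~\ref{Main} applies to such categories as well.

\begin{example}
Let $\Q$ be the quasi-variety of groups defined by $x^4=1\Rightarrow x^2=1$. Its finite limits, images and subobjects are those of $\Gp$, so it is a well-powered homological category with joins. It is closed under free products, because an element of finite order in a free product is conjugate to an element of a factor. Hence $\Q$ has binary sums, and its monads $B\flat(-)$ are computed as in $\Gp$. The construction in Example~\ref{Groups} stays inside $\Q$, so that (i)--(iv) hold.

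The action of $C_2$ on $C_2\times C_2$ which swaps the factors is an internal action in~$\Q$. It comes from no split extension in $\Q$, since its semidirect product is the dihedral group of order~$8$, which has an element of order~$4$. So the kernel functor over $C_2$ is not monadic.
\end{example}

\end{document}
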